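\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\mathbb P}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\cT{\mathcal T}
\newcommand\hT{\hat{\mathcal T}}
\newcommand\ett[1]{\mathbf 1\{#1\}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm i}
\renewcommand\theenumi{\roman{enumi}}
\renewcommand\labelenumi{\textup{(\theenumi)}}

\title[Additive functionals without summability]
{Asymptotic normality of additive functionals in conditioned
Galton--Watson trees without a summability condition}
\author{Claude}
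\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson proved a central limit theorem for additive functionals of critical
conditioned Galton--Watson trees with finite offspring variance. He assumed
that the $L^2$ norm of the toll function on trees of size $n$ tends to $0$ and
satisfies a summability condition. We show that summability can be dropped if
the toll function tends to $0$ in $L^p$ for some $p>2$: normalised by its
standard deviation, the functional is then asymptotically normal whenever its
variance is at least linear. The offspring distribution may lie in the domain of
attraction of any stable law of index in $(1,2]$, and if its variance is
infinite, every bounded toll function is covered. Counterexamples show that the
theorem fails for $p=2$, for bounded toll functions in the finite variance case,
and for arbitrary critical offspring distributions.
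\end{abstract}

\maketitle

\section{Introduction}

By a tree we mean a finite rooted tree in which the children of each node are
ordered. The number of nodes of $T$ is $|T|$, and $T_v$ is the \emph{fringe
subtree} formed by a node $v$ and its descendants. A real-valued function $f$ of
a tree, called the \emph{toll function}, defines the \emph{additive functional}
\begin{equation}
 F(T):=\sum_{v\in T}f(T_v).
\end{equation}
Let $\xi$ be a non-constant random variable with values in $\{0,1,\dots\}$, with
$\E\xi=1$ and $\sigma^2:=\Var\xi\le\infty$. Let $\cT$ be the Galton--Watson tree
with offspring distribution $\xi$, and let $\cT_n$ be $\cT$ conditioned on
$|\cT|=n$. We write
\[
 \mu:=\E f(\cT),\qquad s_n^2:=\Var F(\cT_n).
\]
The basic limit theorem for $F(\cT_n)$ is the following.

\begin{theorem}[Janson {\cite[Theorem 1.5]{J16}}]\label{TJ}
Suppose that $\sigma^2<\infty$, that $\|f(\cT_n)\|_2\to0$, and that
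$\sum_n\|f(\cT_n)\|_2/n<\infty$. Then $s_n^2/n\to\gamma^2$ and
$(F(\cT_n)-n\mu)/\sqrt n\dto N(0,\gamma^2)$, where
\begin{equation}\label{gam}
 \gamma^2=2\E\bigl(f(\cT)(F(\cT)-|\cT|\mu)\bigr)-\Var f(\cT)-\mu^2/\sigma^2 .
\end{equation}
\end{theorem}

Janson also treated bounded \emph{local} toll functions, those that depend only
on the truncation $T^{(M)}$ of $T$ at some fixed height $M$
\cite[Theorem 1.13]{J16}. Ralaivaosaona, \v Sileikis and Wagner \cite{RSW}
extended this to almost local toll functions. They require an approximation from
the first $o(n^{1/4})$ generations with $L^1$ error $o(n^{-1/2})$, and again a
summability condition. Rakotoniaina and Ralaivaosaona \cite{RR} treated the
unbounded local toll functions that count general subtrees. For offspring
distributions with infinite variance, Berzunza Ojeda, Holmgren and Janson
\cite{BHJ} obtained normal limits for the numbers of fringe subtrees of given
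shapes, that is, for toll functions with finite support.

Without summability, $s_n^2/n$ may tend to infinity \cite[Example 6.13]{J16}, so
the normalisation $\sqrt n$ has to be given up. Normal limits in that regime are
known for particular toll functions: Fill and Kapur \cite{FK} and Fill, Janson and
Wagner \cite{FJW} obtained them, by the method of moments, for $\log|T|$, and
\cite{FJW} also for $|T|^{\ii t}$. We prove a general theorem that needs neither
summability nor a finite offspring variance.

Let $Z_n$ be the sum of $n$ independent copies of $\xi-1$. Except in
Theorem~\ref{Tsharp}(iii), we assume that
\begin{equation}\label{S}
 Z_n/a_n\dto\zeta,\quad\text{where $\zeta$ is a non-degenerate stable variable
 of index $\alpha\in(1,2]$.}
\end{equation}
We take $a_n$ non-decreasing, take $\zeta\sim N(0,1)$ if $\alpha=2$, and put
$b_n:=a_n/\sqrt n$. If $\sigma^2<\infty$, then \eqref{S} holds with
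$b_n=\sigma$. Otherwise $b_n\to\infty$, and $b_n=n^{1/\alpha-1/2+o(1)}$. Let $d_2$
be the minimal $L^2$ (Wasserstein) distance between distributions. Our main
result is as follows.

\begin{theorem}\label{T1}
Let $f=f_1+f_2$, where
\begin{gather}
 \|f_1(\cT_n)\|_p=o(b_n)\quad\text{for some }p>2,\label{c1}\\
 \|f_2(\cT_n)\|_2=o(b_n)\quad\text{and}\quad
 \sum_n\frac{\|f_2(\cT_n)\|_2}{nb_n}<\infty.\label{c2}
\end{gather}
\begin{enumerate}
\item We have $\E|f(\cT)|<\infty$ and
\begin{equation}\label{main}
 d_2\bigl(F(\cT_n),\,N(n\mu,s_n^2)\bigr)=o(s_n+\sqrt n).
\end{equation}
In particular, along every sequence of $n$ with $\liminf s_n^2/n>0$,
\begin{equation}\label{clt}
 \frac{F(\cT_n)-n\mu}{s_n}\dto N(0,1).
\end{equation}
\item If $f_1=0$, then $s_n^2/n\to\gamma^2<\infty$, given by \eqref{gam} with
$1/\infty=0$. Hence $(F(\cT_n)-n\mu)/\sqrt n\dto N(0,\gamma^2)$.
\end{enumerate}
\end{theorem}

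Theorem~\ref{TJ} is the case $f_1=0$, $\sigma^2<\infty$. For $\sigma^2<\infty$,
part (i) covers every $f$ with $f(T)\to0$ as $|T|\to\infty$, however slowly. For
$\sigma^2=\infty$ it covers every bounded $f$. For $\alpha<2$, part (ii) applies
whenever $f(T)=O(|T|^a)$ with $a<1/\alpha-1/2$.

Much survives when $o(b_n)$ is replaced by $O(b_n)$. Call $f$
\emph{asymptotically local} if for every $\eps>0$ there is a bounded local $g$
with $\limsup_n\E|f(\cT_n)-g(\cT_n)|\le\eps$. No rate is required.

\begin{theorem}\label{T2}
Suppose that $\|f(\cT_n)\|_p=O(b_n)$ for some $p>2$.
\begin{enumerate}
\item The limit \eqref{clt} holds along every sequence with $s_n^2/n\to\infty$.
\item If $\sigma^2<\infty$ and $f$ is asymptotically local, then \eqref{main}
holds.
\end{enumerate}
\end{theorem}

It would be natural to hope for Theorem~\ref{T1} with $p=2$, or with $O(b_n)$ in
\eqref{c1}, or for every critical $\xi$. All three statements are false. We say
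that $F(\cT_n)$ is \emph{non-normal} along a sequence if some affine
normalisation of it converges along that sequence to a law that is neither
degenerate nor normal. By the convergence of types theorem, no normalisation then
gives the limit $N(0,1)$.

\begin{theorem}\label{Tsharp}\leavevmode
\begin{enumerate}
\item Let $(x_n)$ be any bounded positive sequence with $\sum x_n/n=\infty$.
There are $\xi$, with all exponential moments finite, and $f$, with
$\|f(\cT_n)\|_2\le x_n$ for all $n$, such that $F(\cT_n)$ is non-normal along a
sequence on which $s_n^2/n\to\infty$. For $x_n=1/\log(n+1)$ one can take
$\xi\sim\Bin(2,\frac12)$.
\item For $\xi\sim\Bin(2,\frac12)$ there is a bounded $f$ with $s_n^2=O(n)$ such
that $F(\cT_n)$ is non-normal along a sequence on which $s_n^2\asymp n$.
\item There is a $\xi$ with $\E\xi=1$ such that the number of leaves of $\cT_n$
is non-normal along a sequence on which $s_n^2/n\to\infty$.
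\item For $\xi\sim\Bin(2,\frac12)$ there is an $f$ satisfying the hypotheses of
Theorem~\ref{TJ} with $\gamma=0$, although $s_n>0$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

By (i), the summability in Theorem~\ref{TJ} is the best possible condition of the
form $\|f(\cT_n)\|_2\le x_n$ with $x_n\to0$, even if arbitrary normalisations are
allowed. Part (iv) answers the question in \cite[Remark 1.7]{J16}.

Theorems \ref{T1} and \ref{T2} come from a single criterion: $F(\cT_n)$ is
asymptotically normal if the tolls along the path to a random node are
negligible. For a node $u$ of $T$, let $u=u_0,u_1,\dots,u_d$ be the path from $u$
to the root, and define
\begin{equation}\label{Lam}
 \Lambda(T,u):=\max_{0\le j\le d}\Bigl|\sum_{i=0}^jf(T_{u_i})\Bigr|,\qquad
 \Lambda_n:=\Lambda(\cT_n,U_n),
\end{equation}
where $U_n$ is a uniformly random node of $\cT_n$.

\begin{theorem}\label{Tpath}
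Fix $p>2$ and $\theta\in(1/p,1/2)$. Let $n\to\infty$ along some sequence, and
allow $f$ to depend on $n$. Suppose that $\tau_n>0$, that
$s_n/\tau_n\to s<\infty$, and that
\begin{equation}\label{L}
 L_n:=\max_{k\le n}\,(n/k)^\theta\|\Lambda_k\|_p=o(\tau_n).
\end{equation}
Suppose also that
\[
 \textup{(a)}\ \ \E\bigl(|f(\cT)|\ett{|\cT|\le n}\bigr)=O(\tau_n/\sqrt n)
 \qquad\text{or}\qquad\textup{(b)}\ \ \E\xi^p<\infty .
\]
Then $(F(\cT_n)-\E F(\cT_n))/\tau_n\dto N(0,s^2)$, with convergence of all
absolute moments of order less than $p$.
\end{theorem}

For local toll functions, the same tools show that a second moment under the
unconditioned law is enough.

\begin{theorem}\label{Tloc}
If $\sigma^2<\infty$ and $f$ is local with $\E f(\cT)^2<\infty$, then
$(F(\cT_n)-n\mu)/\sqrt n\dto N(0,\gamma^2)$ for some $\gamma^2<\infty$.
\end{theorem}

\begin{remark}
Theorems \ref{T1}(i) and \ref{T2} do not determine the order of $s_n$. The
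stronger hypotheses of \cite{RSW} do give the normalisation $\sqrt n$, and they
allow some toll functions with only two moments. We do not treat the index
$\alpha=1$ or subcritical offspring distributions.
\end{remark}

\begin{remark}
From \cite{J16} we take the cyclic representation of the degree sequence, the
truncation by size, and the conditioning method of Le Cam \cite{LeCam} and Holst
\cite{Holst}. The new step is to cut the degree sequence into independent blocks,
and to observe that the error is a sum along a few paths to the root. Such block
decompositions are familiar from the range of a random walk \cite{LeGall}.
Bounding a higher moment by the variance through a recursion follows the pattern
of Ibragimov's theorem for $\rho$-mixing sequences \cite{Ibr}.
\end{remark}

Section~\ref{Sex} contains examples and Section~\ref{Sprel} preliminaries.
Moment bounds are proved in Section~\ref{Svar}, and Theorem~\ref{Tpath} in
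Section~\ref{San}. Section~\ref{Spf} completes the proofs of the positive results,
and Section~\ref{Scounter} proves Theorem~\ref{Tsharp}.

\subsection{Some notation}
Let $\pi_k:=\PP(|\cT|=k)$ and $\mu_k:=\E f(\cT_k)$. A size $k$ is
\emph{admissible} if $\pi_k>0$. Whenever $\cT_k$ appears, $k$ is tacitly
admissible. The positive constants $C$ and $c$ may change from line to line. In
Sections \ref{Sprel} and \ref{Svar} they depend only on $\xi$ and on the fixed
exponents, never on $f$. The additive functional with toll function $h$ is
denoted by $H$.

\section{Examples}\label{Sex}

\begin{example}
Let $f(T)=\phi(|T|)$. Condition on the tree obtained from $\cT_n$ by replacing
each fringe subtree of size $k$ by a marked leaf. The removed subtrees are then
independent copies of $\cT_k$, and they do not affect the other tolls. (A similar
conditioning is used in \cite{RSW}.) Their expected number is asymptotic to
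$n\pi_k$, so $\liminf s_n^2/n\ge\pi_ks_k^2$.

Suppose that $\phi(n)$ converges, or that $\sigma^2=\infty$ and $\phi$ is bounded.
Theorem~\ref{T1}, applied after subtracting the limit in the first case, gives a
dichotomy: either $F(\cT_n)$ is deterministic for every $n$, or \eqref{clt} holds.
\end{example}

\begin{example}
In \cite[Example 6.14]{J16}, Janson constructs a toll function with $\mu_k=0$ and
$|f(T)|\le2/\log|T|$ for which $s_n^2\ge cn$ and
\[
 s_n^2\ge cn\sum_{k=3}^{n-1}\frac{\E|F(\cT_k)-f(\cT_k)|}{k^{3/2}\log k}.
\]
He conjectures \cite[Remark 1.10]{J16} that both the variance asymptotics and the
limit law of Theorem~\ref{TJ} fail for it. Theorem~\ref{T1} gives \eqref{clt} and
$\E|F(\cT_k)|\sim\sqrt{2/\pi}\,s_k\ge c\sqrt k$. Hence $s_n^2/n\to\infty$ and
$F(\cT_n)/\sqrt n$ is not tight, which proves the conjecture.
\end{example}

\begin{example}
Let $\E\xi^p<\infty$ for some $p>2$, and let $f(T)=\phi(|T|)$ with
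$|\phi(j)-\phi(k)|\le C$ for $k\le j\le2k$. Subtract the constant $\phi(n)$ from
$f$. Then \eqref{Lbound} below gives $L_n=O(\sqrt n)$. By
Theorem~\ref{Tpath}(b), $(F(\cT_n)-\E F(\cT_n))/s_n\dto N(0,1)$ along every
sequence with $s_n^2/n\to\infty$. For $\phi=\log$, the normal limit in
\cite{FK,FJW} is thus a consequence of the estimate $s_n^2\asymp n\log n$ proved
there.
\end{example}

\begin{example}
Let $t$ be a tree with maximal outdegree $\Delta\ge1$ and branches
$t_1,\dots,t_d$. The number of copies of $t$ as a general subtree is additive.
Its toll function is local, and is given recursively by
$f_t(T)=\sum_{i_1<\dots<i_d}\prod_jf_{t_j}(T_{i_j})$, where the $T_i$ are the
branches of $T$. Conditioning on the degree of the root gives
$\|f_t(\cT)\|_2\le\|\xi^d\|_2\prod_j\|f_{t_j}(\cT)\|_2$. Hence Theorem~\ref{Tloc}
applies if $\E\xi^{2\Delta}<\infty$. In \cite{RR} the limit law is proved,
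together with convergence of the variance, under $\E\xi^{2\Delta+1}<\infty$. It is
also shown there that the variance can be superlinear if
$\E\xi^{2\Delta}=\infty$.
\end{example}

\section{Preliminaries and more notation}\label{Sprel}

\subsection{}
We use three classical consequences of \eqref{S}; see
\cite[Chapter 2, Theorem 4.2.1 and Lemma 5.2.2]{IL}. First, $a_n$ is regularly
varying with index $1/\alpha$. Secondly, $\sup_n\|Z_n/a_n\|_q<\infty$ for
$1\le q<\alpha$. Thirdly, if $d_0$ is the greatest common divisor of the support
of $\xi$, then
\begin{equation}\label{llt}
 a_n\PP(Z_n=j)=d_0\,\varphi(j/a_n)+o(1)\qquad
 \text{uniformly for }j\in-n+d_0\mathbb Z .
\end{equation}
Here $\varphi$, the density of $\zeta$, is bounded and uniformly continuous, and
$\varphi(0)>0$.

By the Otter--Dwass formula, $\pi_n=\PP(Z_n=-1)/n$ \cite[Theorem 15.5]{J12}. Thus
all large $n\equiv1\pmod{d_0}$ are admissible. For admissible $k\le n$ put
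$r_{n,k}:=\PP(Z_{n-k}=0)/\PP(Z_n=-1)$. By \eqref{llt}, there is an $n_0$ such that
\begin{equation}\label{r}
 \pi_k\asymp\frac1{k^{3/2}b_k},\qquad r_{n,k}\le\frac{Ca_n}{a_{n-k+1}},\qquad
 r_{n,k}\ge c\ \text{ if }n\ge\max(2k,n_0).
\end{equation}

\subsection{}
Under $\PP$, let $(\xi_i)_{i\in\mathbb Z}$ be independent copies of $\xi$. Write
$Z(J):=\sum_{i\in J}(\xi_i-1)$ and $Z_n:=Z([1,n])$. An interval $I$ is a
\emph{tree interval} if $(\xi_i)_{i\in I}$ lists the outdegrees of some tree $T_I$
in depth-first order. In that case $Z(I)=-1$, and the tree intervals contained in
$I$ correspond to the fringe subtrees of $T_I$. Two tree intervals are nested or
disjoint. If $|t|=|I|$, then $\PP(T_I=t)=\PP(\cT=t)$.

Let $f(I):=f(T_I)$ for tree intervals and $f(I):=0$ for other intervals. For an
interval $J$, define
\[
 B(J):=\sum_{I\subseteq J}f(I),\qquad B_k:=B([1,k]).
\]
These variables are bounded. If $\E|f(\cT)|<\infty$, then
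\begin{equation}\label{EB}
 \E B_k=\sum_{j\le k}(k-j+1)\pi_j\mu_j,\qquad
 |\E B_k-k\mu|\le\sum_j\min(j,k)\pi_j|\mu_j| .
\end{equation}

Let $\PP_n$ be the law of $(\xi_1,\dots,\xi_n)$ given $Z_n=-1$, with the positions
arranged in a cycle. By the cycle lemma \cite[Section 15]{J12}, this is the degree
sequence of $\cT_n$ after an independent uniform rotation. The cyclic tree
intervals are the fringe subtrees of $\cT_n$, and any fixed position is a
uniformly random node. For a cyclic interval $I$ with $|I|=|t|=k$,
\begin{equation}\label{occ}
 \PP_n(T_I=t)=r_{n,k}\PP(\cT=t).
\end{equation}
For a set $J$ of $j$ positions, the law of $(\xi_i)_{i\in J}$ under $\PP_n$ has a
density with respect to its law under $\PP$. This density is
$\PP(Z_{n-j}=-1-z)/\PP(Z_n=-1)$, evaluated at $z=Z(J)$. Hence, by \eqref{llt},
\begin{equation}\label{ac}
 \PP_n\le C\,\PP\quad\text{on events determined by at most $n/2$ given
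 positions.}
\end{equation}

\subsection{}
Let $N_n(k):=k\pi_kr_{n,k}$. Summing \eqref{occ} over the $k$ intervals of length
$k$ that contain a given position, we find that for every function $G$ of a tree
with a marked node,
\begin{equation}\label{many}
 \E\sum_{v}G\bigl((\cT_n)_v,U_n\bigr)=\sum_{k\le n}N_n(k)\E G(\cT_k,U_k),
\end{equation}
where $v$ runs over the path from $U_n$ to the root. By \eqref{r},
$N_n(k)b_k\le Ck^{-1/2}a_n/a_{n-k+1}$. Since $\alpha>1$, Karamata's theorem gives
$\sum_{j\le n}1/a_j\le Cn/a_n$. Treating $k\le n/2$ and $k>n/2$ separately, we
obtain
\begin{equation}\label{Nsum}
 \sum_{k\le n}N_n(k)b_kk^{-\eta}\le Cn^{1/2-\eta},\qquad 0\le\eta<1/2 .
\end{equation}

The proof of the next lemma is a version of an argument of Khas'minskii
\cite{Khas}.

\begin{lemma}\label{Lpath}
For $p\ge2$ and $0\le\eta<1/2$,
\[
 \|\Lambda_n\|_p\le C\sqrt n\,\max_{k\le n}\,(k/n)^\eta\|f(\cT_k)\|_p/b_k .
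\]
In particular, taking $\eta=1/2-\theta$,
\begin{equation}\label{Lbound}
 L_n\le C\sqrt n\,\max_{k\le n}\,(k/n)^{1/2-\theta}\|f(\cT_k)\|_p/b_k .
\end{equation}
\end{lemma}

\begin{proof}
Let $D(T,u):=\sum_i|f(T_{u_i})|\ge\Lambda(T,u)$ and
$\delta_k:=\|D(\cT_k,U_k)\|_p$. Telescoping and convexity give
$D(T,u)^p\le p\sum_i|f(T_{u_i})|\,D(T_{u_i},u)^{p-1}$. Put
$A:=\max_{k\le n}k^\eta\|f(\cT_k)\|_p/b_k$. By \eqref{many}, H\"older's inequality
and \eqref{Nsum}, for $j\le n$,
\[
 \delta_j^p\le p\sum_{k\le j}N_j(k)\|f(\cT_k)\|_p\,\delta_k^{p-1}
 \le CAn^{1/2-\eta}\max_{k\le n}\delta_k^{p-1}.
\]
Take the maximum over $j\le n$ and cancel; each $\delta_k$ is finite.
\end{proof}

\begin{lemma}\label{Lcut}
Let $p\ge1$.
\begin{enumerate}
\item If the cycle is divided into intervals $J_1,\dots,J_m$, then under $\PP_n$,
\[
 \Bigl\|F(\cT_n)-\sum_iB(J_i)\Bigr\|_p\le2m\|\Lambda_n\|_p .
\]
\item If $[1,k]$ is divided into intervals $J_1,\dots,J_m$, and
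$N\ge\max(2k,n_0)$ is admissible, then under $\PP$,
\[
 \Bigl\|B_k-\sum_iB(J_i)\Bigr\|_p\le Cm\|\Lambda_N\|_p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_i$ be the last position of $J_i$. A tree interval \emph{crosses} $e_i$ if
it contains $e_i$ and does not end there. In both parts, the difference is the sum
of $f(I)$ over the tree intervals $I$ that cross some $e_i$, with
$I\subseteq[1,k]$ in (ii). Assign each such $I$ to the least such $i$.

The tree intervals containing $e_i$ form a chain. Along this chain, the property
of crossing $e_i$ passes to larger intervals. The properties of crossing none of
$e_1,\dots,e_{i-1}$, and of lying in $[1,k]$, pass to smaller ones. So the
intervals assigned to $i$ form a segment of the chain, and their contribution is a
difference of two partial sums as in \eqref{Lam}. This proves (i).

For (ii), fix a position $e$. Let $\Lambda^*$ be the largest absolute value of a
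partial sum of $f$ along the chain of tree intervals of length at most $k$ that
contain $e$. It suffices to show that $\PP(\Lambda^*>x)\le C\PP(\Lambda_N>x)$ for
$x>0$.

Call a marked tree $(t,u)$ \emph{minimal} if the partial sums in \eqref{Lam} first
exceed $x$ in absolute value at the root of $t$. Let $E_{t,u}$ be the event that
$t$ occupies the interval that places $u$ at $e$. Then $\{\Lambda^*>x\}$ is the
disjoint union of the events $E_{t,u}$ over minimal $(t,u)$ with $|t|\le k$. These
events are also disjoint under $\PP_N$, where each of them implies $\Lambda_N>x$.
Finally, $\PP(E_{t,u})\le C\PP_N(E_{t,u})$ by \eqref{occ} and \eqref{r}.
\end{proof}

\section{Variances and higher moments}\label{Svar}

The first lemma extends \cite[Theorem 6.7]{J16} to the setting \eqref{S}.

\begin{lemma}\label{Lvar}
Let $x_k:=\|f(\cT_k)\|_2$, and suppose that
\[
 A:=\sup_k\frac{x_k}{b_k}+\sum_k\frac{x_k}{kb_k}<\infty .
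\]
Then $\E|f(\cT)|<\infty$ and $\|F(\cT_n)-n\mu\|_2\le CA\sqrt n$ for all $n$. If
$f$ has finite support, then
\begin{equation}\label{beta}
 \Var B_n/n\to2\E\bigl(f(\cT)(F(\cT)-|\cT|\mu)\bigr)-\Var f(\cT).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{r} and $a_k\le Ck$,
\begin{equation}\label{three}
 \sum_k\sqrt k\,\pi_kx_k\le CA,\qquad
 \sum_j\min(j,k)\pi_jx_j\le CA\sqrt k,\qquad x_k\le CA\sqrt k .
\end{equation}
In particular $\E|f(\cT)|\le CA$. Let $v_n:=\max_{k\le n}(\Var B_k/k)^{1/2}$.

For $k\ge2$, divide the cycle of length $k$ into at most three intervals of length
at most $k/2$. Lemma~\ref{Lcut}(i), Lemma~\ref{Lpath} with $\eta=0$, \eqref{ac} and
\eqref{EB} give
\begin{equation}\label{boot}
 \|F(\cT_k)-k\mu\|_2\le C\sqrt k\,(v_k+A).
\end{equation}
This also holds for $k=1$.

Now expand $\Var B_n=\sum_{I,I'}\Cov(f(I),f(I'))$, and group the terms by the
longer of the two intervals. Disjoint intervals are independent, and tree
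intervals that meet are nested. Hence $\Var B_n$ is the sum, over all intervals
$I\subseteq[1,n]$, of
\begin{equation}\label{cov}
 \pi_k\E\Bigl(f(\cT_k)\bigl(2F(\cT_k)-f(\cT_k)-y_I\bigr)\Bigr),\qquad
 y_I:=\sum_{j\le k}(2-\ett{j=k})\,n_j(I)\pi_j\mu_j .
\end{equation}
Here $k=|I|$, and $n_j(I)$ is the number of intervals of length $j$ in $[1,n]$
that meet $I$.

Since $|n_j(I)-k|<j$, \eqref{three} gives $|y_I-2k\mu|\le CA\sqrt k$. By
\eqref{boot} and the Cauchy--Schwarz inequality, the term \eqref{cov} is at most
$C\sqrt k\,\pi_kx_k(v_n+A)$. Summing over $I$ yields $v_n^2\le CA(v_n+A)$. Thus
$v_n\le CA$, and \eqref{boot} gives the bound.

If $f$ has finite support, then $n_j(I)=j+k-1$ for all but boundedly many of the
relevant intervals $I$. So $\Var B_n/n$ converges to
$\E\bigl(f(\cT)(2F(\cT)-f(\cT))\bigr)-\sum_{j,k}(j+k-1)\pi_j\mu_j\pi_k\mu_k$,
which equals the limit in \eqref{beta}.
\end{proof}

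Without summability the variance of a block is unknown. The next lemma shows that
it still controls a higher moment. We use Rosenthal's inequality \cite{Ros}: for
independent centred variables $X_i$ and $p>2$,
\[
 \Bigl\|\sum X_i\Bigr\|_p\le
 C_p\Bigl(\Bigl\|\sum X_i\Bigr\|_2+\Bigl(\sum\|X_i\|_p^p\Bigr)^{1/p}\Bigr).
\]

\begin{lemma}\label{Lmom}
Let $p,\theta,L_n$ be as in Theorem~\ref{Tpath}, with $n\ge n_0$, and let
$1\le\ell\le n/2$. Put $\kappa:=0$ in case \textup{(a)}, and
$\kappa:=-\E B_\ell/(\sigma^2\ell)$ in case \textup{(b)}. Define
\[
 Y(J):=B(J)-\E B(J)-\kappa Z(J),\qquad Y_k:=Y([1,k]).
\]
Then $|\kappa|\le Cn^{-\theta}L_n$ and, under $\PP$,
$\|Y_\ell\|_p\le C(\|Y_\ell\|_2+L_n)$.
\end{lemma}

\begin{proof}
Write $\delta:=n^{-\theta}L_n$, so that $|B_1|\le\Lambda_1\le\delta$. Let $q\ge2$
be an integer and $k\le\ell$. Divide $[1,k]$ into $q$ intervals $J_i$ of length
$\lfloor k/q\rfloor$ (possibly $0$) and fewer than $q$ single positions. Apply
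Lemma~\ref{Lcut}(ii) with the least possible $N$, which satisfies
$N\le\min(n,Ck)$. This gives
\begin{equation}\label{split}
 \Bigl\|B_k-\sum_{i=1}^qB(J_i)\Bigr\|_p\le Cqk^\theta\delta .
\end{equation}
For $q=2$ we get $|\E B_k|\le2|\E B_{\lfloor k/2\rfloor}|+Ck^\theta\delta$.
Iteration gives $|\E B_\ell|\le C\ell\delta$, so $|\kappa|\le C\delta$. It follows
that $\|\kappa(\xi-1)\|_p\le C\delta$ in both cases, and therefore \eqref{split}
also holds with $Y$ in place of $B$.

Fix $q$ so large that $C_p\,q^{1/p-\theta}\le1/2$. Let $k_0:=\ell$ and
$k_{j+1}:=\lfloor k_j/q\rfloor$, and put
\[
 y_j:=q^{j\theta}\|Y_{k_j}\|_2,\qquad z_j:=q^{j\theta}\|Y_{k_j}\|_p .
\]
Note that $q^{j\theta}k_j^\theta\delta\le L_n$. The $Y(J_i)$ are independent and
centred, so \eqref{split} gives $y_{j+1}\le q^{\theta-1/2}y_j+CL_n$. Since
$\theta<1/2$, we have $y_j\le C(y_0+L_n)$ for all $j$. By \eqref{split} and
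Rosenthal's inequality,
\[
 z_j\le C_p\,q^{1/p-\theta}z_{j+1}+Cy_{j+1}+CL_n\le\tfrac12z_{j+1}+C(y_0+L_n).
\]
As $z_j=0$ for large $j$, this yields $z_0\le C(y_0+L_n)$.
\end{proof}

\section{Asymptotic normality}\label{San}

\begin{proof}[Proof of Theorem~\ref{Tpath}]
Let $m=m_n\to\infty$ and $\ell:=\lfloor n/m\rfloor$. We let $m$ grow so slowly
that
\[
 mL_n=o(\tau_n),\qquad m=o(\sqrt n),\qquad a_\ell/a_n\sim m^{-1/\alpha}.
\]
Divide the cycle into intervals $J_1,\dots,J_m$ of length $\ell$ and fewer than
$m$ single positions. With $\kappa$ and $Y$ as in Lemma~\ref{Lmom}, set
\[
 \omega_n:=\tau_n+\sqrt m\,\|Y_\ell\|_2,\qquad W_i:=Y(J_i)/\omega_n,\qquad
 V_i:=Z(J_i)/a_n .
\]
Under $\PP_n$, the sum $\sum_iZ(J_i)$ is $-1$ minus the contribution of the single
positions. By \eqref{ac} and Lemma~\ref{Lmom}, $\kappa\sum_iZ(J_i)$ therefore has
$L^p$ norm $O(mL_n)$. Lemma~\ref{Lcut}(i) now shows that, in $L^p(\PP_n)$,
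\begin{equation}\label{red}
 \frac{F(\cT_n)-m\E B_\ell}{\omega_n}-\sum_{i=1}^mW_i\to0 .
\end{equation}

\emph{Step 1: the unconditioned limit.}
Under $\PP$ the pairs $(W_i,V_i)$ are independent, identically distributed and
centred. By Lemma~\ref{Lmom} and the choice of $m$,
\begin{equation}\label{WV}
 \|W_1\|_p\le Cm^{-1/2},\qquad \|V_1\|_q\le C_qm^{-1/\alpha}\quad(1\le q<\alpha).
\end{equation}
Every tree interval $I$ has $Z(I)=-1$, and the positions outside $I$ are
independent of those in $I$. Hence $\E(B_\ell Z_\ell)=-\E B_\ell$.

Put $\rho_n:=m\E(W_1V_1)$. In case (b), $\rho_n=0$ by the choice of $\kappa$. In
case (a),
\begin{equation}\label{rho}
 \rho_n\omega_n=-m\E B_\ell/a_n=O(\tau_n/b_n).
\end{equation}
It suffices to argue along subsequences, so we may assume that
$m\E W_1^2\to\beta^2$ and $\rho_n\to\rho$. Note that $\rho=0$ if
$\sigma^2=\infty$.

Fix real $x$ and $y$. By \eqref{WV}, $m(\E e^{\ii xW_1}-1)\to-\beta^2x^2/2$. By
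\eqref{S}, $m(\E e^{\ii yV_1}-1)\to\psi(y)$, where $e^\psi$ is the characteristic
function of $\zeta$. We claim that
\begin{equation}\label{cross}
 m\E\bigl((e^{\ii xW_1}-1)(e^{\ii yV_1}-1)\bigr)\to-\rho xy .
\end{equation}

If $\alpha<2$, choose $\lambda\in(\alpha/2,1]$ with $\lambda p/(p-1)<\alpha$. The
bound $|e^{\ii v}-1|\le2|v|^\lambda$, H\"older's inequality and \eqref{WV} show
that the left side of \eqref{cross} is $O(m^{1/2-\lambda/\alpha})=o(1)$.

If $\alpha=2$, choose $q<2$ and $\eps\in(0,1)$ with $(1+\eps)(1/p+1/q)\le1$. We
have
\[
 |(e^{\ii u}-1)(e^{\ii v}-1)+uv|\le C\bigl(|u|^{1+\eps}|v|+|u||v|^{1+\eps}\bigr).
\]
By H\"older's inequality, the left side of \eqref{cross} is then
$-\rho_nxy+O(m^{-\eps/2})$. This proves the claim.

Adding the three limits gives
$m(\E e^{\ii xW_1+\ii yV_1}-1)\to-\beta^2x^2/2-\rho xy+\psi(y)$. Recall that
$\psi(y)=-y^2/2$ if $\rho\ne0$. Thus, for fixed $t\in(0,1)$,
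\begin{equation}\label{joint}
 \sum_{i\le tm}(W_i,V_i)\dto(W+\rho V,\;V),
\end{equation}
where $V$ has the law of $t^{1/\alpha}\zeta$, and $W\sim N(0,t(\beta^2-\rho^2))$
is independent of $V$.

\emph{Step 2: conditioning.}
By \eqref{llt}, the density of the first $\lfloor tm\rfloor$ blocks under $\PP_n$,
with respect to $\PP$, equals $\chi_t(\sum_{i\le tm}V_i)+o(1)$ uniformly, where
\[
 \chi_t(y):=(1-t)^{-1/\alpha}\varphi\bigl(-(1-t)^{-1/\alpha}y\bigr)/\varphi(0).
\]
This function is bounded and continuous. So \eqref{joint} holds under $\PP_n$ too,
with the limit law reweighted by $\chi_t(V)$. The reweighting leaves $W$ unchanged
and independent of $V$. If $\rho\neq0$, it turns $V\sim N(0,t)$ into
$N(0,t(1-t))$. In every case,
\[
 \sum_{i\le tm}W_i\dto N(0,t\beta^2-t^2\rho^2)\qquad\text{under }\PP_n .
\]

For $t>1/2$, \eqref{ac} shows that $\sum_{i>tm}W_i$ has second moment at most
$C(1-t)+o(1)$ under $\PP_n$. Letting $t\to1$ (see \cite[Theorem 4.2]{Bill}), we
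obtain $\sum_{i\le m}W_i\dto N(0,\beta^2-\rho^2)$ under $\PP_n$.

This sum is also bounded in $L^p(\PP_n)$. To see this, split it into three parts
that each involve at most $n/2$ positions, and apply \eqref{ac}, Rosenthal's
inequality and \eqref{WV}. By \eqref{red},
\begin{equation}\label{lim}
 (F(\cT_n)-m\E B_\ell)/\omega_n\dto N(0,\beta^2-\rho^2),
\end{equation}
and the left side is bounded in $L^p$.

\emph{Step 3: the normalisation.}
Taking the first two moments in \eqref{lim} gives
\[
 \E F(\cT_n)=m\E B_\ell+o(\omega_n),\qquad
 s_n^2=m\|Y_\ell\|_2^2-\rho_n^2\omega_n^2+o(\omega_n^2).
\]
Both $s_n$ and $\rho_n\omega_n$ are $O(\tau_n)$. Hence
$\omega_n^2=O(\tau_n^2)+o(\omega_n^2)$, so $\omega_n\asymp\tau_n$. The theorem now
follows from \eqref{lim}.
\end{proof}

The proof also shows that in case (a), whenever $m\to\infty$ sufficiently slowly,
\begin{equation}\label{add}
 \E F(\cT_n)=m\E B_\ell+o(\tau_n),\qquad
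 s_n^2=m\Var B_\ell-(m\E B_\ell/a_n)^2+o(\tau_n^2).
\end{equation}

\section{Final proofs}\label{Spf}

\begin{lemma}\label{Lfix}
Let $f$ be fixed with $\E|f(\cT)|<\infty$, and put $\tau_n:=s_n+\sqrt n$. Suppose
that, along some sequence, \eqref{L} holds and
$\sum_k\min(k,n)\pi_k|\mu_k|=o(\tau_n)$. Then \eqref{main} holds along that
sequence.
\end{lemma}

\begin{proof}
Condition (a) holds, and we may pass to a subsequence on which $s_n/\tau_n$
converges. Convergence in distribution together with convergence of second moments
is convergence in $d_2$. So Theorem~\ref{Tpath} gives \eqref{main} with
$\E F(\cT_n)$ in place of $n\mu$. By \eqref{add} and \eqref{EB}, with $m$ growing
slowly enough, $\E F(\cT_n)=n\mu+o(\tau_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) By \eqref{r}, $\pi_k\E|f(\cT_k)|=o(k^{-3/2})$. Hence $\E|f(\cT)|<\infty$ and
$\sum_k\min(k,n)\pi_k|\mu_k|=o(\sqrt n)$. If $f_2=0$, then $L_n=o(\sqrt n)$ by
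\eqref{Lbound}, and Lemma~\ref{Lfix} applies.

In general, let $f^N(T):=f_1(T)+f_2(T)\ett{|T|\le N}$, and mark the associated
quantities by $N$. This toll function satisfies \eqref{c1}, so \eqref{main} holds
for it. Lemma~\ref{Lvar}, applied to $f-f^N$, gives
\[
 \bigl\|(F(\cT_n)-n\mu)-(F^N(\cT_n)-n\mu^N)\bigr\|_2\le\eps_N\sqrt n
 \quad\text{for all }n,
\]
where $\eps_N\to0$. In particular $|s_n-s_n^N|\le\eps_N\sqrt n$. By the triangle
inequality, the left side of \eqref{main} is at most
$2\eps_N\sqrt n+o(s_n+\sqrt n)$. Let $N\to\infty$.

(ii) Now $f^N$ has finite support. By \eqref{add}, \eqref{beta} and \eqref{EB},
$(s_n^N)^2/n$ converges to $\gamma_N^2$, the value of \eqref{gam} for $f^N$. Since
$|s_n-s^N_n|\le\eps_N\sqrt n$, it remains to show that $\gamma_N^2\to\gamma^2$.

By Lemma~\ref{Lvar} and \eqref{three}, both $\E f(\cT)^2$ and
$\E|f(\cT)(F(\cT)-|\cT|\mu)|$ are at most $CA\sum_k\sqrt k\,\pi_kx_k<\infty$.
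Moreover, $F^N=F$ on trees of size at most $N$, and
\[
 |\mu-\mu^N|\,\E\bigl(|\cT|\,|f^N(\cT)|\bigr)=o(N^{-1/2})\,O(N^{1/2})=o(1).
\]
Dominated convergence completes the proof.
\end{proof}

We recall Kesten's tree $\hT$; see \cite[Section 5]{J12}. It has a unique infinite
path $v_0,v_1,\dots$ from the root, and all branches off this path are finite. Each
$\hT_{v_i}$ is distributed as $\hT$ and is independent of the rest of the tree. We
have $\PP(\hT^{(M)}=t)=w_M(t)\PP(\cT^{(M)}=t)$, where $w_M$ is the size of
generation $M$. Finally, $\cT_n^{(M)}\dto\hT^{(M)}$ for each $M$
\cite[Theorem 7.1]{J12}.

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) By \eqref{Lbound} and \eqref{r}, both $L_n$ and
$\sum_k\min(k,n)\pi_k|\mu_k|$ are $O(\sqrt n)=o(s_n)$. Apply Lemma~\ref{Lfix}.

(ii) For bounded local $g$ we have $\E g(\cT_n)\to\E g(\hT)$, so $\mu_n$
converges. Subtracting a constant from $f$ does not change $F(\cT_n)-n\mu$, and we
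may therefore assume that $\mu_n\to0$.

It suffices to prove that $\E\Lambda_n=o(\sqrt n)$. Indeed,
$\|\Lambda_n\|_p=O(\sqrt n)$ by Lemma~\ref{Lpath}, so interpolation then gives
$\|\Lambda_n\|_{p'}=o(\sqrt n)$ for $2<p'<p$. Lemma~\ref{Lfix} applies with $p'$
in place of $p$.

Given $\eps>0$, choose a bounded $g$, depending only on $T^{(M)}$, with
$\E g(\hT)=0$ and $\limsup_k\E|f(\cT_k)-g(\cT_k)|\le\eps$. For a marked tree
$(T,u)$, let $v_0,v_1,\dots$ be the path from the root to $u$, and set
\[
 G(T,u):=|f(T)-g(T)|+\Bigl|\frac1K\sum_{i<K}g(T_{v_i})\Bigr|,
\]
where terms beyond $u$ are $0$. Replacing the terms of a partial sum of $g$ by
these moving averages changes the sum by at most $K\sup|g|$. Therefore
\[
 \Lambda(T,u)\le\sum_iG(T_{u_i},u)+K\sup|g| .
\]

Couple the trees so that, for each $R$, almost surely $\cT_k^{(R)}=\hT^{(R)}$ for
all large $k$. Only finitely many nodes of $\hT$ lie outside $\hT_{v_K}$. Hence,
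with probability tending to $1$, the path to $U_k$ follows the infinite path of
$\hT$ for its first $K$ steps. The variables $g(\hT_{v_i})$ are bounded and
centred, and are independent when their indices differ by at least $M$. Thus
$\limsup_k\E G(\cT_k,U_k)\le2\eps$ if $K$ is large enough.

By \eqref{many} and \eqref{Nsum}, $\limsup_n\E\Lambda_n/\sqrt n\le C\eps$, with
$C$ independent of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tloc}]
Let $f$ depend only on $T^{(M)}$. We show that for every $h$ depending only on
$T^{(M)}$, with $\eps:=\|h(\cT)\|_2<\infty$,
\begin{equation}\label{weak}
 \limsup_n\PP\bigl(|H(\cT_n)-n\E h(\cT)|>x\sqrt n\bigr)\le C\eps/x,\qquad x>0,
\end{equation}
where $C$ depends only on $\xi$ and $M$.

This suffices. The toll functions $f^K(T):=f(T)\ett{|T^{(M)}|\le K}$ are bounded
and local, so they satisfy the conclusion with some limits $N(0,\gamma_K^2)$
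\cite[Theorem 1.13]{J16}. They converge to $f$ in $L^2(\cT)$. By \eqref{weak}, the
laws $N(0,\gamma_K^2)$ form a Cauchy sequence in the Prokhorov metric, and
\cite[Theorem 4.2]{Bill} applies.

Under $\PP$, let $\cT^i$ be the tree whose degree sequence starts at position $i$;
it is distributed as $\cT$. Write $h-\E h(\cT)=\sum_{j=1}^Mh_j$, where
\[
 h_j(\cT):=\E(h(\cT)\mid\cT^{(j)})-\E(h(\cT)\mid\cT^{(j-1)}).
\]
For $i<i'$, condition on $\xi_i,\dots,\xi_{i'-1}$, on $(\cT^{i'})^{(j-1)}$, and on
the sequence that follows $\cT^{i'}$. This determines $h_j(\cT^i)$, while
$h_j(\cT^{i'})$ has conditional mean $0$. So for fixed $j$ the $h_j(\cT^i)$ are
orthogonal, and
\begin{equation}\label{orth}
 \Var\sum_{i\in J}h(\cT^i)\le M|J|\eps^2 .
\end{equation}

Divide the cycle into three intervals $J$ of length at most $n/2$, and define
$B(J)$ using $h$. Under $\PP_n$, the difference between $H(\cT_n)$ and the sum of
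the three $B(J)$ involves only fringe subtrees containing one of three given
positions. Under $\PP$, the difference between $B(J)$ and the sum in \eqref{orth}
involves only tree intervals that start in $J$ and contain its last position.

For each such position, the relevant trees form a chain. The expected number of
trees of size $k$ in the chain is at most $\nu(k)$, where $\nu(k)=N_n(k)$ under
$\PP_n$ and $\nu(k)=\min(k,n)\pi_k$ under $\PP$. In both cases, by \eqref{r},
\[
 \sum_k\nu(k)\le C\sqrt n,\qquad\sum_{k>K}\nu(k)/k\le CK^{-1/2}.
\]

Call $T$ \emph{good} if $|T^{(M)}|\le|T|/2$. For $|t|\le k/2$, $w=w_M(t)$ and
$z=|t|-w$, the proof of \cite[Lemma 5.9]{J16} gives
\[
 \PP(\cT_k^{(M)}=t)=\PP(\hT^{(M)}=t)\,
 \frac{k\,\PP(Z_{k-z}=-w)}{(k-z)\PP(Z_k=-1)}\le C\PP(\hT^{(M)}=t).
\]
Hence
$\E\bigl(|h(\cT_k)|\ett{\cT_k\text{ good}}\bigr)\le C\E\bigl(w_M(\cT)|h(\cT)|\bigr)\le C\eps$.
The sum of $|h|$ over the good trees in a chain therefore has mean at most
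$C\eps\sqrt n$.

Furthermore, $\E|\cT_k^{(M)}|\le C$ by \cite[Theorem 1.13]{J06}, so $\cT_k$ is good
with probability at least $1-C/k$. With probability at least $1-CK^{-1/2}$, all
trees in a chain that are not good thus have size at most $K$. There are at most
$K$ of them, so their contribution is bounded in probability. Now \eqref{weak}
follows from \eqref{orth}, \eqref{ac} and the inequalities of Markov and
Chebyshev.
\end{proof}

\section{Counterexamples}\label{Scounter}

We prove Theorem~\ref{Tsharp}. In parts (i), (ii) and (iv) we have
$\sigma^2<\infty$ and $\PP(\xi=1)>0$. Then all sizes are admissible,
$\pi_k\asymp k^{-3/2}$, and $r_{n,k}\ge c$ for all $k\le n$. By \eqref{occ}, the
expected number of fringe subtrees of $\cT_n$ equal to $t$ is
$nr_{n,|t|}\PP(\cT=t)$.

\begin{proof}[Proof of \textup{(i)}]
The idea is to magnify the count of a rare fringe subtree. We need trees $t_j$,
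with sizes $K_j\to\infty$ and probabilities $q_j:=\PP(\cT=t_j)>0$, such that
\[
 A_j:=\sum_{4K_j\le k\le n_j}x_k/k\to\infty,\qquad
 \text{where }n_j:=\lfloor1/(4q_j)\rfloor .
\]
If $\PP(\xi=d)$ is positive for all $d$ and decreases fast enough, stars have this
property. For $\xi\sim\Bin(2,\frac12)$ and $x_k=1/\log(k+1)$, paths have it, with
$A_j\sim\log K_j$. After passing to a subsequence, we may assume that
$4K_j>n_{j-1}$ and $1+\sum_{i<j}A_i=o(A_j)$.

Let $R_j(T)$ be the number of fringe subtrees of $T$ equal to $t_j$. Define
\[
 h_j(T):=c_1x_k\sqrt{n_j/k}\;R_j(T)\quad\text{if }k=|T|\in[4K_j,n_j],
\]
and $h_j(T):=0$ otherwise. Let $f:=\sum_jh_j$.

For these $k$ we have $\E R_j(\cT_k)\asymp kq_j\asymp k/n_j$. Distinct copies of
$t_j$ are disjoint, so \eqref{ac} gives
$\E R_j(\cT_k)^2\le C(kq_j+k^2q_j^2)\le Ck/n_j$. Thus $\|f(\cT_k)\|_2\le x_k$ if
the constant $c_1>0$ is small enough.

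Now let $n=n_j$. Then
\[
 \E H_j(\cT_n)=\sum_knr_{n,k}\pi_k\E h_j(\cT_k)\ge cA_j\sqrt n,
\]
while $\Var H_j(\cT_n)\le CA_j^2n$ by Lemma~\ref{Lvar}. The Paley--Zygmund
inequality gives $\PP(H_j(\cT_n)\ge cA_j\sqrt n)\ge c$. On the other hand,
$K_j/n_j\to0$, so
\[
 \PP(H_j(\cT_n)\ne0)\le\E R_j(\cT_n)\le\tfrac14+o(1).
\]

By Lemma~\ref{Lvar}, $\sum_{i<j}H_i(\cT_n)$ has standard deviation
$o(A_j\sqrt n)$, and $H_i(\cT_n)=0$ for $i>j$. So along a subsequence,
$(F(\cT_n)-\E F(\cT_n))/(A_j\sqrt n)$ converges to a non-degenerate law with an
atom. In particular $s_n^2/n\to\infty$ along it.
\end{proof}

For (ii) and (iv), let $\xi\sim\Bin(2,\frac12)$, and write $\gamma(f)$ for the
constant in \eqref{gam}. The next lemma uses the sign construction of
\cite[Example 6.14]{J16} in the opposite direction, so as to reduce the variance.

\begin{lemma}\label{Lfeed}
There is an $\eta<1$ with the following property. If $f$ has finite support and
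$\gamma(f)>0$, then for every large $N$ there is an $h$, supported on sizes in
$(N,2N]$, with $\sup|h|\le\gamma(f)$ and $\gamma(f+h)\le\eta\gamma(f)$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma(f)$, and let $0<\eps\le1/2$. For $k=|T|\in(N,2N]$, let $S(T)$
be the sign of $F(T)-\E F(\cT_k)$, and put
$h(T):=-\eps\gamma\,(S(T)-\E S(\cT_k))$. Then $\E h(\cT_k)=0$ for all $k$. If $N$
is large, $fh=fH=0$. Therefore \eqref{gam} gives
\[
 \gamma(f+h)^2=\gamma^2+\gamma(h)^2+2\E\bigl(h(\cT)F(\cT)\bigr).
\]
By Lemma~\ref{Lvar}, $\gamma(h)\le C\eps\gamma$. By Theorem~\ref{T1}(ii), for large
$N$,
\[
 \E\bigl(h(\cT)F(\cT)\bigr)
 =-\eps\gamma\sum_{N<k\le2N}\pi_k\E|F(\cT_k)-\E F(\cT_k)|\le-c\eps\gamma^2 .
\]
The constants $C$ and $c$ do not depend on $f$. Choose $\eps$ small.
\end{proof}

\begin{proof}[Proof of \textup{(iv)}]
Start with $f(T)=\ett{|T|=1}$ and apply Lemma~\ref{Lfeed} repeatedly. At each
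finite stage $\gamma>0$, by \cite[Theorem 1.9]{J16}. So we can always take $N$
beyond the current support and so large that $s_N>0$; later stages do not change
$s_N$.

The $j$th added term is $O(\eta^j)$ and is supported on a single interval
$(N,2N]$ of sizes. Hence the limiting toll function satisfies the hypotheses of
Theorem~\ref{TJ}. By Lemma~\ref{Lvar}, its constant $\gamma$ is the limit of those
of the finite stages, which is $0$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
First let $h(T):=\ett{0.9n<|T|\le n}$ and $H:=H(\cT_n)$. The nodes counted by $H$
form a path from the root. Given $\cT_n$, we have $\Lambda_n=H$ with probability at
least $0.9$. Hence $\|H\|_4\le C\sqrt n$ by Lemma~\ref{Lpath}.

For $0.9n<k\le n$, the expected number of fringe subtrees of size $k$ is
$(1+o(1))(n/k)^{3/2}\PP(Z_{n-k}=0)$. Moreover $\PP(Z_i=0)\sim c_0i^{-1/2}$ for a
constant $c_0$. Counting single nodes and nested pairs, we get
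\begin{align*}
 \E H&\le(0.9^{-3/2}+o(1))\,2c_0\sqrt{n/10},\\
 \E H^2&\ge(2+o(1))\sum_{\substack{i,i'\ge1\\ i+i'<n/10}}\PP(Z_i=0)\PP(Z_{i'}=0)
 \sim2\pi c_0^2\,n/10 .
\end{align*}
Since $0.9^3\pi/2>1$, it follows that $\Var H\ge cn$ for large $n$. Every
subsequential limit of $H/\sqrt n$ is thus non-degenerate and non-negative, and so
is not normal.

We build $f$ in rounds, starting from $0$. In round $j$, apply Lemma~\ref{Lfeed}
until $\gamma\le1/j$, and then add the function $h$ above with $n=n_j$. Each new
term is supported within some interval $(N,2N]$ of sizes. We choose $N$ beyond the
current support, and so large that the functional built so far has variance at
most $(\gamma^2+1/j)n$ on $\cT_n$ for all $n\ge N$.

By Lemma~\ref{Lvar}, adding $h$ increases $\gamma$ by at most $C$. So $\gamma$
stays bounded throughout, the final $f$ is bounded, and $s_n^2=O(n)$ by
Lemma~\ref{Lvar} applied to the last term added. For $n=n_j$, $F(\cT_n)$ is $H$
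plus a term of variance $o(n)$. The result follows along a subsequence of $(n_j)$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
We construct weights $w_k$ and let $\PP(\xi=k)$ be proportional to $w_k$. Start
with $w_0=w_1=1$ and $w_2=1/2$. The mean is $1$ exactly when the defect
$D:=1-\sum_{k\ge2}(k-1)w_k$ vanishes.

At stage $j$ there are finitely many non-zero weights, and $D>0$. They define a
variable $\xi'$ with mean $\nu<1$. For a suitable $z>1$, the weights $w_kz^k$
define a variable $\xi''$ with mean $1$, and $\PP(\xi''=0)<\PP(\xi'=0)$. Let $S'_n$
be the sum of $n$ independent copies of $\xi'$.

For large $n$, put $m:=\lfloor(1-\nu)n\rfloor$ and add the weight
$w_m:=y\sum_kw_k$, where the sum is over the old weights. By the cycle lemma, the
probability that $\cT_n$ has exactly $r$ nodes of outdegree $m$ is proportional to
\[
 Q_r:=\binom nr y^r\,\PP(S'_{n-r}=n-1-rm).
\]
Since $\nu<1$, we have $0<Q_0\le e^{-cn}$. Since $n-1-m=\nu(n-1)+O(1)$, the local
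limit theorem gives $Q_1\asymp y\sqrt n$. Choose $y$ so that $Q_1=Q_0$. Then $y$ is
exponentially small, and $\sum_{r\ge2}Q_r\le(ny)^2e^{ny}=o(Q_1)$. So $r=0$ and
$r=1$ each have probability $\frac12+o(1)$.

Given $r=0$, the outdegrees are, up to order, $n$ independent copies of $\xi''$
conditioned on an event of probability of order $n^{-1/2}$. Given $r=1$, the other
$n-1$ outdegrees are copies of $\xi'$ conditioned on an event of probability of the
same order. By Hoeffding's inequality, the proportion of leaves converges in
distribution to the uniform law on the two points $\PP(\xi''=0)$ and
$\PP(\xi'=0)$.

Fix $n=n_j$ so large that the following hold: an affine function of the number of
leaves is within L\'evy distance $1/j$ of the uniform law on $\{0,1\}$; the number
of leaves has variance at least $jn$; and $mw_m<D/4$. Then add one weight at an
index greater than $n_j$, so that the defect becomes $D/2$.

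This weight and all later ones have indices greater than $n_j$, so they do not
affect $\cT_{n_j}$. In the limit the defect is $0$. Thus $\E\xi=1$, and the number
of leaves is non-normal along $(n_j)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHJ} G. Berzunza Ojeda, C. Holmgren and S. Janson,
Fringe trees for random trees with given vertex degrees. arXiv:2312.04243.

\bibitem{Bill} P. Billingsley, \emph{Convergence of Probability Measures}.
Wiley, New York, 1968.

\bibitem{FJW} J. A. Fill, S. Janson and S. Wagner,
Conditioned Galton--Watson trees: the shape functional, and more on the sum of
powers of subtree sizes and its mean. arXiv:2212.10871.

\bibitem{FK} J. A. Fill and N. Kapur,
Limiting distributions for additive functionals on Catalan trees.
\emph{Theoret. Comput. Sci.} \textbf{326} (2004), 69--102.

\bibitem{Holst} L. Holst,
Some conditional limit theorems in exponential families.
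\emph{Ann. Probab.} \textbf{9} (1981), 818--830.

\bibitem{Ibr} I. A. Ibragimov,
A note on the central limit theorem for dependent random variables.
\emph{Theory Probab. Appl.} \textbf{20} (1975), 135--141.

\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik,
\emph{Independent and Stationary Sequences of Random Variables}.
Wolters-Noordhoff, Groningen, 1971.

\bibitem{J06} S. Janson,
Random cutting and records in deterministic and random trees.
\emph{Random Struct. Alg.} \textbf{29} (2006), 139--179.

\bibitem{J12} S. Janson,
Simply generated trees, conditioned Galton--Watson trees, random allocations and
condensation. \emph{Probab. Surv.} \textbf{9} (2012), 103--252.

\bibitem{J16} S. Janson,
Asymptotic normality of fringe subtrees and additive functionals in conditioned
Galton--Watson trees. \emph{Random Struct. Alg.} \textbf{48} (2016), 57--101.
Results are numbered here as in arXiv:1312.1211.

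\bibitem{Khas} R. Z. Khas'minskii,
On positive solutions of the equation $\mathfrak Au+Vu=0$.
\emph{Theory Probab. Appl.} \textbf{4} (1959), 309--318.

\bibitem{LeCam} L. Le Cam,
Un th\'eor\`eme sur la division d'un intervalle par des points pris au hasard.
\emph{Publ. Inst. Statist. Univ. Paris} \textbf{7} (1958), 7--16.

\bibitem{LeGall} J.-F. Le Gall,
Propri\'et\'es d'intersection des marches al\'eatoires, I.
\emph{Comm. Math. Phys.} \textbf{104} (1986), 471--507.

\bibitem{RR} F. Rakotoniaina and D. Ralaivaosaona,
Asymptotic normality for general subtree counts in conditioned Galton--Watson
trees. arXiv:2603.08076.

\bibitem{RSW} D. Ralaivaosaona, M. \v Sileikis and S. Wagner,
A central limit theorem for almost local additive tree functionals.
\emph{Algorithmica} \textbf{82} (2020), 642--679.

\bibitem{Ros} H. P. Rosenthal,
On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random
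variables. \emph{Israel J. Math.} \textbf{8} (1970), 273--303.

\end{thebibliography}

\end{document}
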